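# Freezing and Depinning Thresholds of Reaction Fronts in Porous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** An autocatalytic front opposed by the flow through a porous medium stays at rest over a range of flow rates. We derive this range from the pore-scale advection–reaction–diffusion equation, for fronts whose width $l_\chi$ is small compared with the pore size $l_d$. The walls are no-slip and no eikonal approximation is made. Under explicit conditions on the medium, we prove that the front freezes when the ratio of flow to chemical velocity is of order $l_d/l_\chi$, and depins when this ratio reaches $(\kappa_*+o(1))(l_d/l_\chi)^2$. The pinning sites are the zeros of the wall shear, whose existence is forced by the topology of the pores. The constant $\kappa_*$ is given by a local problem at these points.

*Introduction.* Self-sustained fronts occur in autocatalytic chemistry, combustion and population dynamics. In a fluid at rest, the iodate–arsenous acid front has velocity $V_\chi=\sqrt{D_m\alpha/2}$ and width $l_\chi=D_m/V_\chi$, where $D_m$ is the diffusivity and $\alpha$ the reaction rate. An opposing Poiseuille flow stops it at a single flow rate [1]. By contrast, fronts in vortex arrays [2,3] and packed beds [4] can remain static when the flow rate is varied.

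In a bead pack, Atis *et al.* [5] found three regimes as the adverse mean velocity $\overline U$ increases: upstream (AU), static (AS) and downstream (AD). They attributed the static plateau and its sawtooth fronts to pinning where $|U|\lesssim V_\chi$, and left open how the plateau depends on the flow. Later work treated this question by simulations with random permeability [6], a statistical model of pinning sites [7], and interface scaling theory [8]. For a single disk, Chevalier *et al.* [9] found numerically a detachment velocity proportional to the ratio of radius to $l_\chi$, and explained it using potential flow. The rigorous blocking results known to us [10] concern bistable kinetics, where geometry alone can stop a front.

At the pore scale, the criterion $|U|\lesssim V_\chi$ cannot locate the plateau, since it holds along every no-slip wall at every flow rate. In this Letter, we obtain all three regimes from the full equation. The lower edge of the plateau is determined up to a constant factor, and has the form of the wall-gradient criterion of Lewis and von Elbe for flame flashback [11]. The upper edge is determined with its exact asymptotic constant, and is quadratic in $l_d/l_\chi$.

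*Model setup.* The dimension is $n=2$ or $3$, and $z$ increases downstream. In units of $l_d$, the pore space $\Omega_1$ is a connected domain with smooth walls. It is laterally bounded or periodic, and has period $P$ in $z$. The period cell may be arbitrarily large and disordered. The flow pattern $u$ is smooth, periodic and incompressible. It vanishes on the walls, and $u_z$ has mean $1$ over the pore space.

The control parameters are
$$N=l_d/l_\chi,\qquad A=|\overline U|/V_\chi .$$
With $l_\chi$ and $l_\chi/V_\chi$ as units of length and time, the domain is $\Omega=N\Omega_1$ and the flow is $U(x)=Au(x/N)$. The autocatalyst concentration obeys [7,9]
$$\partial_tc=Lc+f(c),\qquad L=\Delta-U\cdot\nabla,\qquad f(c)=2c^2(1-c),\tag{1}$$
with no flux through the walls. On $[0,1]$ we have $f\le\min(c/2,2c^2)$ and $f'\le\min(2/3,4c)$.

Initial states are front-like: $0\le c\le1$, with $c=0$ far upstream and $c=1$ far downstream. The front position is
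$$h(t)=\inf\{z:\ c(x,t)\ge1/2\}.$$

Let $d$ be the distance to the wall, and let $v=u/d$, with $d$ smoothed away from the wall. The field $v$ is smooth up to the wall. There it equals the wall shear, which is tangential by incompressibility. We call the zeros of the wall shear *sites*, denote their set by $Z$, and write $\delta$ for the distance to $Z$.

For $n=3$, the wall of a period cell is a closed surface. By the Poincaré–Hopf theorem, $Z$ is nonempty unless every component of this surface is a torus. This fact was used by Lester *et al.* [12] in the study of mixing. Spherical grains and branched skeletons therefore carry sites, whereas Poiseuille flow has none.

We use two conditions on the streamlines.

**(H1)** Some smooth compact cross-section $\Sigma$ separates the upstream and downstream ends of $\Omega_1$, and $v$ crosses it transversally toward the downstream side at every point, including its edge on the wall.

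**(H2)** There are finitely many sites per period, and there is a Lipschitz function $\varphi$ with
$$|\nabla\varphi|\le1,\qquad u\cdot\nabla\varphi\ge a\,d\,\delta,\qquad a>0,\tag{2}$$
such that $\varphi-\beta z$ is periodic for some $\beta>0$.

Condition (H1) allows arbitrary recirculation away from $\Sigma$. Condition (H2) excludes closed streamlines and interior stagnation points, and is needed only for depinning. Stokes flows satisfying both are given in the Discussion.

*Front velocity.* At a site $p$, both $u$ and $\nabla u$ vanish. Let $u_p(X)$ be the quadratic Taylor polynomial of $u$ at $p$, and let $H_R$ be the half-ball of radius $R$ on the fluid side of the tangent plane. Consider the problem
$$\Delta\Theta-\kappa\,u_p\cdot\nabla\Theta+f(\Theta)=0,\qquad 0<\Theta\le1\quad\text{in }H_R,\tag{3}$$
with no flux on the flat face and $\Theta=0$ on the curved face. Define
$$\kappa_p=\sup\{\kappa\ge0:\ \text{(3) is solvable for some }R\},\qquad \kappa_*=\sup_{p\in Z}\kappa_p .$$

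**Theorem.** Assume (H1) and $Z\neq\emptyset$. Then $\kappa_*>0$. There are constants $a_0,a_1,a_2>0$, depending only on $\Omega_1$ and $u$, such that the following hold for large $N$ and every front-like initial state.

**(AU)** If the wall has an unbounded component and $A\le a_1N$, then $\limsup_{t\to\infty}h(t)/t\le-a_0$.

**(AS)** Fix any $\kappa_-<\kappa_*$. If $a_2N\le A\le\kappa_-N^2$, then $h(t)$ is bounded. Moreover, (1) has a stationary solution $c_*$ tending to $0$ upstream and to $1$ downstream. It satisfies
$$\int_\Omega f(c_*)=AS,\tag{4}$$
where $S$ is the mean open cross-section of $\Omega$.

**(AD)** If (H2) holds, then $\kappa_*<\infty$. Fix any $\kappa_+>\kappa_*$. If $A\ge\kappa_+N^2$, then $\liminf_{t\to\infty}h(t)/t\ge a_0$.

How large $N$ must be depends on the medium and on $\kappa_\pm$.

*Spatio-temporal dynamics.* The proof rests on two mechanisms: the survival of small reacting pockets at the wall, and the flushing of product by the flow.

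Below, $C$ and $k$ are positive constants independent of $A$ and $N$. We use the comparison principle and standard regularity theory [13], including the following *local estimate*. Suppose that $\partial_tc=Lc+Vc$, with $|V|\le2$ and $|U|\le C/\varepsilon$, on a ball of radius $\varepsilon\le1$ during a time $\varepsilon^2$, with no flux on any wall. Then, at the center and the final time,
$$|c|+\varepsilon|\nabla c|\le C\varepsilon^{-n/2}\sup_t\|c(t)\|_{L^2(\text{ball}\cap\Omega)} .$$

The pockets are compactly supported subsolutions, in the manner of Aronson and Weinberger [14]. We first note a scaling. If $\Theta$ solves (3) with reaction $\gamma f$, then $\Theta(bX)$ solves it with $(\kappa,\gamma)$ replaced by $(b^3\kappa,b^2\gamma)$. Solvability in some half-ball thus depends only on $\kappa\gamma^{-3/2}$.

**Lemma 1.** Let $\kappa=0$ or $0<\kappa<\kappa_p$. There are $R,m>0$ and $\Theta\in C^2(\overline{H_R})$, obeying the boundary conditions of (3), such that $0\le\Theta\le1$, $\max\Theta\ge1/2$ and
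$$\Delta\Theta-\kappa u_p\cdot\nabla\Theta+f(\Theta)\ge m .\tag{5}$$

*Proof.* Problem (3) has a solution $\Theta_0$ with reaction $\gamma f$ for some $\gamma<1$. For $\kappa>0$ this follows from the scaling. For $\kappa=0$, minimize the associated energy, whose minimum is negative for large $R$.

Since $u_p$ vanishes on the flat face, even reflection gives a Dirichlet problem in a ball with Lipschitz drift. Hence $\Theta_0$ is $C^2$ up to the boundary and $0<\Theta_0<1$ inside. By Hopf's lemma, $\nabla\Theta_0\ne0$ on the curved face.

Put $\Theta=\Theta_0-\eta\Theta_0(1-\Theta_0)$. Then $f(\Theta)\ge(1-\eta)^2f(\Theta_0)$, so the left side of (5) is at least
$$[(1-\eta)^2-(1+\eta)\gamma]f(\Theta_0)+2\eta|\nabla\Theta_0|^2 .$$
For small $\eta>0$ this is positive on the closed half-ball. If $\max\Theta<1/2$, multiply $\Theta$ by the constant that raises its maximum to $1/2$. This preserves (5), because $f(c)/c$ increases on $[0,1/2]$. ∎

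Inequality (5) survives uniformly small changes of the coefficients. In particular, the pocket for $\kappa=0$ is a subsolution of (3) for small $\kappa>0$. Since $1$ is a supersolution, $\kappa_p>0$.

To place a pocket in $\Omega$, we use wall coordinates. These are the distance $d$ and the projection of the nearest wall point onto the tangent plane at the center. They preserve the no-flux condition, and on bounded sets they change the coefficients of $\Delta$ by $O(1/N)$. The pocket is extended by zero outside $H_R$.

In the AU regime, an unbounded wall component contains a smooth periodic curve running upstream. On a half-ball centered at any wall point, $|U|\le CRA/N$. Slide the $\kappa=0$ pocket along the curve at a small fixed speed. If this speed, $A/N$ and $1/N$ are small enough, the errors total less than $m$, and the moving pocket is a subsolution of (1). Starting it where $c(\cdot,0)=1$ proves (AU).

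At a site, the drift is $(A/N^2)u_p+O(1/N)$ as long as $A/N^2$ is bounded. Choose a site far downstream with $\kappa_p>\kappa_-$. By compactness, finitely many pockets cover all $\kappa\in[0,\kappa_-]$. Thus, for large $N$ and all $A\le\kappa_-N^2$, a stationary pocket lies below $c$, and $h(t)$ is bounded above.

To describe flushing, we use exponential weights of Agmon–Davies type [15]. Let $\Phi$ be Lipschitz and differ from a positive multiple of $z$ by a bounded function. Set
$$\|c\|^2=\int e^{-2\Phi}c^2,\qquad B[w]=\int|\nabla w|^2+(U\cdot\nabla\Phi-|\nabla\Phi|^2)w^2 .$$

**Lemma 2.** Suppose that $B[w]\ge\int(q+r)w^2$ on $H^1(\Omega)$, where $q(x)\ge0$ is bounded and $r>0$. Let $j(x)\ge0$ be bounded and vanish far upstream. If $c\ge0$ obeys the no-flux condition and $\partial_tc-Lc\le qc+j$ for $t\ge t_0$, then
$$\|c(t)\|\le e^{-r(t-t_0)}\|c(t_0)\|+\|j\|/r .$$
There is also a no-flux solution $W\ge0$ of $-LW=qW+j$ with $\|W\|\le\|j\|/r$.

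*Proof.* Multiply by $e^{-2\Phi}c$, put $w=e^{-\Phi}c$, and integrate by parts using $\nabla\cdot U=0$. This gives
$$\tfrac12\frac{d}{dt}\|c\|^2\le-B[w]+\int qw^2+\|j\|\|c\|\le-r\|c\|^2+\|j\|\|c\| .$$
The integrations are legitimate for all solutions used here, which at finite times are bounded and have Gaussian decay upstream. The solution of $\partial_tW=LW+qW+j$ starting from zero increases in time and obeys this bound. Its limit is the required $W$. ∎

The advective term in $B$ vanishes at the wall, and diffusion has to compensate. For $0<\rho\le1$ and large $N$,
$$\int w^2\le C_0\Big(\rho^2\int|\nabla w|^2+\int_{d>\rho}w^2\Big).\tag{6}$$
To see this, integrate
$$w(y)^2\le2w(y+\rho)^2+2\rho\int_y^{y+\rho}(\partial_yw)^2$$
over $0<y<\rho$ along the wall normals. The same proof lets us restrict the left side of (6) to any set, and the last integral to the unit neighborhood of that set. It also gives (6) within the dilate of a fixed bounded Lipschitz subdomain, using the inward directions of its boundary charts in place of the normals.

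We can now show that the front cannot pass a cross-section upstream.

**Lemma 3.** Assume (H1), $A\ge a_2N$ and $N$ large. For each front-like initial state there are $z_0$ and $\mu>0$ such that $c\le N^{-1}e^{\mu(z-z_0)}$ for all $z\le z_0$ and $t\ge0$.

*Proof.* Take a periodic copy of $\Sigma$ well upstream of the initial support, and put the origin of $z$ there. Flowing it along $v$ for a short time sweeps out a Lipschitz domain, whose dilate in $\Omega$ we call $T$. Let $\psi$ increase linearly with the flow time from $-1$ to $0$ across this domain, and be constant on either side. Then $u\cdot\nabla\psi\ge kd$ inside it. Choose
$$\Phi=\mu z+\ell N\psi(x/N),\qquad \mu=\frac{k_1}{AN^2},\qquad \ell=\frac{k_2}{\rho},\qquad\rho=\sqrt{N/A}.$$
Then $B\ge B_1+B_2$, where
$$B_1=\int\tfrac12|\nabla w|^2+(\mu U_z-2\mu^2)w^2,$$
$$B_2=\int_T\tfrac12|\nabla w|^2+\rho^{-2}\big(kk_2\,d/\rho-Ck_2^2\big)w^2 .$$

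By (6), for small $k_2$,
$$B_2\ge\rho^{-2}(kk_2/C_0-Ck_2^2)\int_Tw^2 .$$
Fix $k_2$ so that the bracket is positive. Then $B_2\ge\int_Tw^2$ once $A/N$ exceeds a constant $a_2\ge1$.

Since $u_z-1$ has zero mean, a Neumann problem gives $u_z-1=\nabla\cdot F$, with $F$ smooth, periodic and tangent to the wall. Therefore
$$\int U_zw^2=A\int w^2-2AN\int w\,F(x/N)\cdot\nabla w\ge\frac A2\int w^2-CAN^2\int|\nabla w|^2 .$$
For small fixed $k_1$ and large $N$, this gives $B_1\ge2r\int w^2$ with $r=k_1/(8N^2)$.

Temporarily replace $f$ by $\min(f,rc)$ upstream of $T$. Lemma 2 then applies with $q=r+\mathbf 1_T$ and with $j$ the indicator of the region downstream of $T$. Since $c(\cdot,0)\le j$,
$$\|c(t)\|\le(1+1/r)\|j\|\le(AN)^C .$$
Upstream of $T$, $\Phi=\mu z-k_2\sqrt{AN}$. Apply the local estimate there with $\varepsilon=1/A$, extending $c$ by zero to negative times. It gives
$$c\le(AN)^Ce^{-k_2\sqrt{AN}}e^{\mu z}.$$
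For large $N$ this is below $r/2$, so that $f(c)\le2c^2\le rc$. The replacement was therefore inactive, and the bound holds for the solution of (1). ∎

Together with the stationary pocket, Lemma 3 shows that $h(t)$ is bounded in the AS regime. The solution starting from the pocket itself increases in time. It converges to a stationary state $c_*\not\equiv0$, which decays upstream by Lemma 3 and comparison.

The flux of $Uc_*-\nabla c_*$ through the section at $z$ equals $\int_{z'<z}f(c_*)$. This flux is bounded, so $0<\int f(c_*)<\infty$. Any limit of downstream periodic translates of $c_*$ thus satisfies $f=0$, and is the constant $0$ or $1$. It carries a positive flux, so it equals $1$, and the flux is $AS$. This proves (4) and completes (AS).

We turn to the AD regime, where the front is released from the sites one after another. Write $\kappa=A/N^2$ and $\varphi_N=N\varphi(x/N)$, and assume $\kappa\ge\min(1,\kappa_*)$.

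*Step 1: flushing away from the sites.* With distances now measured in $\Omega$, (2) gives $U\cdot\nabla\varphi_N\ge a\kappa d\delta$. Also $|U|\le C\kappa d\delta$, since $v$ vanishes on $Z$. Fix a small $\sigma\in(0,1]$, and consider the weights
$$\Phi=\lambda(\varphi_N-\sigma g),\qquad g\text{ bounded},\quad|\nabla g|\le1,\quad0<\lambda\le1 .$$
They all satisfy
$$U\cdot\nabla\Phi\ge\tfrac12a\lambda\kappa\,d\delta,\qquad|\nabla\Phi|\le2\lambda .$$

Put $E=\int|\nabla w|^2+(U\cdot\nabla\Phi)w^2$. Since $\delta\ge d$, (6) with $\rho=1$ gives $E/2\ge k\lambda\int w^2$. Fix $\lambda$ so small that $2r:=k\lambda-4\lambda^2$ lies in $(0,1)$. This new $r$ is independent of $N$.

Next fix $\rho\le1$ with $2C_0\rho^2\le1$. Choose $R_0$ so that $U\cdot\nabla\Phi\ge2C_0$ wherever $d>\rho$ and $\delta>R_0-1$. The restricted form of (6) gives $E/2\ge\int_{\delta>R_0}w^2$. Adding the two bounds,
$$B[w]\ge\int(q+r)w^2,\qquad q=r+\mathbf 1_{\delta>R_0}.\tag{7}$$

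If $\kappa$ exceeds a constant $K$, then $U\cdot\nabla\Phi\ge2C_0$ wherever $d>\rho$, and (7) holds with $q=r+1$. Lemma 2 with $j=0$ and the local estimate give $c\le C_{A,N}e^{\lambda\varphi_N-rt}$. The front then recedes at speed at least $r/(\lambda\beta)$. By (AS), $\kappa_*\le K$.

It remains to treat $\kappa_+\le\kappa\le K$. Let $b_p$ be the ball of radius $R_0$ about the site $p$. Call $p$ *extinct* from a given time if $c\le r/2$ on $b_p$ at all later times. Then $f(c)\le qc$ except on the balls of sites that are not extinct.

By Lemma 3, all sites far upstream are extinct from $t_1=0$. List the others as $p_1,p_2,\dots$ in order of nondecreasing $\varphi_N$. Suppose that all sites before $p=p_i$ are extinct from time $t_i$, and normalize $\varphi_N(p)=0$. We show that $p$ becomes extinct.

*Step 2: isolating the leading site.* Let $R$ be a large constant to be fixed, with $N\gg R$. Take the tent function
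$$g=\big(R-\big|\,|x-p|-R\,\big|\big)_+ .$$
Let $j$ be the indicator of the balls of $p_i,p_{i+1},\dots$. We have $g\le R_0$ on $b_p$ and $g=0$ on the other balls. Moreover $\varphi_N\ge0$ at their centers, and it grows by $\beta PN$ per period. Hence $\|j\|\le C$, uniformly in $R$, $N$ and $i$.

Put $M_i=\|c(t_i)\|$. Lemma 2 gives
$$\|c(t)\|\le C_1\qquad\text{for }t\ge t_i':=t_i+r^{-1}\ln(1+M_i).\tag{8}$$
Near the shell $H_R\setminus H_{R-1}$, we have $g\ge R-3$ and $|U|\le CR^2$. For $t\ge t_i'+1$, the local estimate therefore gives, on this shell,
$$c+|\nabla c|\le CR^Ce^{\lambda\varphi_N-\lambda\sigma R}.$$

Let $\chi$ be a cutoff, radial in wall coordinates, equal to $1$ on $H_{R-1}$ and to $0$ outside $H_R$. On the shell,
$$(\partial_t-L)(\chi c)=\chi f(c)-cL\chi-2\nabla\chi\cdot\nabla c\le j_1:=CR^Ce^{\lambda\varphi_N-\lambda\sigma R}.$$
Set $j_1=0$ elsewhere. Lemma 2, now with $g=0$, provides $W\ge0$ with
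$$-LW=qW+j_1,\qquad\|W\|\le CR^Ce^{-\lambda\sigma R}.$$
By the local estimate, $\sup_{b_p}W\to0$ as $R\to\infty$, uniformly for $N\gg R$.

*Step 3: comparison with the local problem.* Choose $\gamma>1$ with $\kappa_+\gamma^{-3/2}>\kappa_*$. Then fix $R$ so that
$$W\le\min\{r/8,\ (\gamma-1)f(r/8)\}\quad\text{on }b_p .$$
Wherever $c>W$ in $H_{R-1}$, we claim that
$$f(c)-qW\le\gamma f(c-W).\tag{9}$$
Outside $b_p$ this follows from $f'\le2/3<q$. Inside $b_p$, write $f(c)-f(c-W)=f'(\xi)W$. If $f'(\xi)\le r$, (9) is immediate. Otherwise $r/4<\xi<2/3$, so $c-W\in[r/8,2/3]$. On this interval $f$ is increasing, and thus
$$(\gamma-1)f(c-W)\ge W\ge f'(\xi)W,$$
which proves (9).

On the shell, $(\partial_t-L)(\chi c-W)\le0$. Hence $(\chi c-W)_+$ is a subsolution of
$$\partial_t\bar c=L\bar c+\gamma f(\bar c)\quad\text{in }H_R,$$
with the boundary conditions of (3). It lies below the solution $\bar c$ that starts from $1$ at time $t_i'+1$. This solution decreases in time.

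As $N\to\infty$, the coefficients of $L$ on $H_R$ tend uniformly to those of $\Delta-\kappa u_p\cdot\nabla$. The limiting problem has no positive steady state, because $\kappa\gamma^{-3/2}>\kappa_p$. Its solution therefore tends uniformly to zero.

There are finitely many sites per period, and $\kappa$ ranges over a compact interval. By continuous dependence on the coefficients, $\bar c\le r/4$ after a time $t_*$ independent of $i$, $\kappa$ and large $N$. Then $c\le r/4+r/8$ on $b_p$. So $p_i$ is extinct from $t_{i+1}=t_i'+1+t_*$.

*Step 4: the speed.* Moving the weight to the next site in (8) gives
$$M_{i+1}\le C_1e^{\lambda\sigma R}e^{\lambda[\varphi_N(p_{i+1})-\varphi_N(p_i)]}.$$
Summing the delays, the sites of one period, of length $PN$, become extinct within a time $\lambda\beta PN/r+O(1)$. By (8) and the local estimate, after time $t_{i+1}$ the front lies at most a distance $C_N$ upstream of $p_i$. For large $N$ its speed is thus at least $r/(2\lambda\beta)$, which does not depend on $\kappa_+$. This completes the proof of the Theorem. ∎

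*Discussion.* Under the hypotheses of the three regimes, the edges of the plateau are, in physical units,
$$|\overline U|_{\rm freeze}\asymp\frac{l_dV_\chi^2}{D_m},\qquad|\overline U|_{\rm depin}\sim\kappa_*\frac{l_d^2V_\chi^3}{D_m^2}.\tag{10}$$
Their ratio grows in proportion to $l_d/l_\chi$. The exponent differs from that of [9] because the velocity vanishes quadratically at a no-slip site, and only linearly at a stagnation point of potential flow. Since $a_0$ is independent of $\kappa_+$, the front velocity as a function of $\kappa$ jumps at $\kappa_*$ in the thin-front limit.

The proof also accounts for other observations of [5]. A site holds the front if $\kappa<\kappa_p$, whereas Step 3 releases the leading site if $\kappa>\kappa_p$. Fewer sites can therefore hold the tip as the flow increases. Every period contains a barrier and a site, so the frozen position depends on the initial one.

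Equation (4) is Damköhler's area balance [16], which is exact here. A plane wave has $\int f\,dz=1$, so a sawtooth of locally plane fronts with angle $\theta$ must satisfy $\sin(\theta/2)=1/A$. This is the law measured in [5].

The hypotheses are satisfied by disordered Stokes flows. Place finitely many spheres per period at arbitrary distinct positions inside a circular tube, and let their radius $R_s$ be small and fixed. The correction $w$ to Poiseuille flow minimizes $\int|\nabla w|^2$ among periodic incompressible fields with its boundary values. Cutting off a vector potential of the Poiseuille flow around each sphere gives $\int|\nabla w|^2\le CR_s$ per period.

The Sobolev inequality and local Stokes estimates then give $|w|\le C\zeta^{-1/2}$ at distance $\zeta R_s$ from the nearest center. They also show that $w\to0$ smoothly away from the centers as $R_s\to0$. Thus $u_z\ge kd$ outside a fixed multiple of each sphere, and any plane $z=\text{const}$ missing the centers satisfies (H1).

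Near a sphere, uniqueness for the exterior Stokes problem shows that the rescaled flow converges smoothly to a positive multiple of
$$u_\zeta=\frac{(\zeta-1)^2(2\zeta+1)}{2\zeta^3}\cos\vartheta,\qquad u_\vartheta=-\frac{(\zeta-1)(4\zeta^2+\zeta+1)}{4\zeta^3}\sin\vartheta .$$
The sites of this flow are the two poles, and they are simple zeros. On bounded sets, $u_z\ge kd^2$ and $-u_\vartheta\ge kd\sin\vartheta$. Take $\varphi=z-\eta\chi(\zeta)\vartheta$, with $\eta$ small and $\chi$ a cutoff between $\zeta=2$ and $3$. Then
$$v\cdot\nabla\varphi\ge k(d+\sin\vartheta)\ge k'\delta .$$
For small $R_s$, compose $\varphi$ with a near-identity diffeomorphism, supported in $\zeta\le3$, that preserves the sphere and sends the true sites to the poles. The transported field differs from the limiting one by $o(1)\delta$, so the inequality persists. This gives (H2). The tube wall is unbounded, so all three regimes occur.

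Condition (H2) cannot simply be dropped, because closed eddies shelter the reaction, as is known for cellular flows [17]. Suppose that $u$ has a smooth first integral $I$, with $\nabla I\ne0$ on a compact shell $0\le I\le I_0$ whose inner surface $I=0$ encloses a core. Solve
$$G''+\eta G'+f(G)/\max|\nabla I|^2=0,\qquad G(0)=\tfrac12,\quad G'(0)=0 .$$
For $\eta=0$, and hence for small $\eta>0$, $G$ decreases to zero at a finite argument. Continue $G(NI(x/N))$ by $1/2$ in the core and by $0$ beyond that zero. The advective term vanishes, so this is a subsolution for every $A$ once $\eta N|\nabla I|^2\ge|\Delta I|$. With Lemma 3, the front is then trapped for all $A\ge a_2N$, and the plateau has no upper edge.

The lower edge depends on the connectivity of the solid. If $\Sigma$ can avoid the walls altogether, as between isolated grains without side walls, then $u\cdot\nabla\psi\ge k$ on $T$. Taking $\ell=k_2A$ in Lemma 3 blocks the front once $A$ exceeds a constant. For small $A$, the reflected $\kappa=0$ pocket can be slid upstream through the fluid. Freezing then begins at $A$ of order one.

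These results have limits. The lower edge is known only up to a constant factor, and we have characterized $\kappa_p$ without computing it. We have not verified (H1) or (H2) for dense packings, and touching beads form cusps that lie outside the smooth setting. The experiment of [5] has touching beads and $N\approx18$, so it is not a quantitative test of (10).

*Conclusion.* We have derived the upstream, frozen and downstream regimes of an autocatalytic front from the pore-scale equation. Along a connected solid, the front freezes when the wall shear becomes comparable to the reaction rate. It is then held at the zeros of that shear until the local problem (3) ceases to be solvable. The two thresholds scale differently with pore size, which could be tested by varying the size of geometrically similar media at fixed chemistry.
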